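# Strictifying the time-slice axiom for locally covariant quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Schenkel and Woike proved that homotopy algebraic quantum field theories over a ring containing $\mathbb Q$ can be strictified. Their theorem does not strictify the time-slice axiom. Benini, Carmona and Schenkel left open whether this can be done for locally covariant theories in dimension $m\ge2$. We prove that it can for additive theories, in every dimension and over every commutative ring. We also prove that additivity cannot be dropped when $m\ge3$. Both results rest on a third: the $\infty$-categorical localization of the category of spacetimes at the Cauchy morphisms is an ordinary category.

## 1. Introduction

### Setting

Fix $m\ge2$. A *spacetime* is an oriented, time-oriented, globally hyperbolic Lorentzian $m$-manifold. Morphisms are isometric open embeddings that preserve both orientations and have causally convex image. Let $\mathbf{Loc}$ be the resulting category, with disconnected and empty spacetimes allowed.

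Conventions on connectedness vary. We let $\mathbf C\subset\mathbf{Loc}$ be the full subcategory of nonempty spacetimes that are connected, or have finitely many components, or are arbitrary. All results hold for each of these three choices. We tacitly pass to equivalent small categories.

A morphism is *Cauchy* if its image contains a Cauchy surface. Let $W$ be the class of Cauchy morphisms. Write $f_1\perp f_2$ if $f_1,f_2$ have a common target and causally disjoint images. This makes $\mathbf C$ an orthogonal category in the sense of [BSW]. Let
$$L:\mathbf C\to\mathbf D=\mathbf C[W^{-1}]$$
be the ordinary localization. The orthogonal pairs of $\mathbf D$ are the pairs $(g\circ Lf_1\circ h_1,\ g\circ Lf_2\circ h_2)$ with $f_1\perp f_2$.

Let $k$ be a commutative ring. A *theory* on an orthogonal category $\mathbf B$ is a functor $\mathfrak A:\mathbf B\to\mathbf{dgAlg}(k)$ such that the images of $\mathfrak A(f_1)$ and $\mathfrak A(f_2)$ graded-commute whenever $f_1\perp f_2$. Let $\mathrm{QFT}_\infty(\mathbf B)$ be the $\infty$-category obtained from theories by inverting objectwise quasi-isomorphisms.

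A theory on $\mathbf C$ satisfies the *homotopy time-slice axiom* if it sends $W$ to quasi-isomorphisms. It satisfies the *strict time-slice axiom* if it sends $W$ to isomorphisms, or equivalently if it is pulled back from a theory on $\mathbf D$.

Let $\mathrm{RC}(M)$ be the directed set of relatively compact, causally convex open subsets of $M$ that belong to $\mathbf C$. A theory on $\mathbf C$ or $\mathbf D$ is *additive* if
$$\operatorname{colim}_{V\in\mathrm{RC}(M)}\mathfrak A(V)\longrightarrow\mathfrak A(M)\tag{1}$$
is a quasi-isomorphism for every $M$. This is the additivity property of [BPS, BCGS], weakened so as to be homotopy invariant.

### Previous results

For $k\supseteq\mathbb Q$, Benini, Schenkel and Woike constructed a model structure on theories and proved that homotopy-coherent functoriality, associativity and Einstein causality can be strictified [BSW, Theorems 3.10 and 4.3].

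Carmona [Car] constructed model structures for the homotopy time-slice axiom and showed that it cannot be strictified for arbitrary orthogonal categories. Over a field of characteristic zero, Benini, Carmona and Schenkel [BCS] strictified it in four cases:

- theories on one fixed spacetime;
- locally covariant theories with $m=1$;
- conformal theories with $m=2$;
- the relative Cauchy evolution diagram, extending [BFS].

Further results for a fixed spacetime appear in [BCGS] and [ACP]. The locally covariant case with $m\ge2$ is stated as unknown in the introduction of [BCS]. To my knowledge it has remained open.

### New results

**Theorem A (strictification).** *For every $m\ge2$ and every commutative ring $k$, pullback along $L$ is an equivalence from the $\infty$-category of additive theories in $\mathrm{QFT}_\infty(\mathbf D)$ to the $\infty$-category of additive theories in $\mathrm{QFT}_\infty(\mathbf C)$ that satisfy the homotopy time-slice axiom.*

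Proposition 5.3 also removes the hypothesis $k\supseteq\mathbb Q$ from the strictification of the other axioms. Thus every additive homotopy-coherent locally covariant theory is equivalent to one in which all the axioms of [BSW], including time-slice, hold strictly.

**Theorem B (additivity is needed).** *Let $m\ge3$ and $k\neq0$. There is a theory on $\mathbf C$ that satisfies the homotopy time-slice axiom but is not weakly equivalent to any theory satisfying the strict one.*

So the question of [BCS], as posed, has a negative answer for $m\ge3$.

**Theorem C.** *For every $m\ge2$, the functor $L:\mathbf C\to\mathbf D$ is faithful and is an $\infty$-categorical localization.*

By [HA, 1.3.4.25], any functor from $\mathbf C$ to a combinatorial model category that sends $W$ to weak equivalences is therefore weakly equivalent to one that sends $W$ to isomorphisms. The obstruction in Theorem B arises only when Einstein causality has to be kept as well.

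The one case of the question that I do not settle is that of non-additive theories with $m=2$.

The gluing arguments of Section 2 are modelled on the construction of maximal Cauchy developments [CG, Sb]. Sections 3 and 4 were suggested by the thickening of convex subcomplexes of CAT(0) cube complexes. Section 5 adapts the known relation between flag complexes, graph products and diagonal arrangements [BP, Do].

## 2. Gluing spacetimes

A *worldline* is an inextendible future-directed continuous causal curve. A *region* of a spacetime is a causally convex open subset, that is, an open set meeting each worldline in a possibly empty interval. Regions are spacetimes. We write $V\Subset M$ if $V$ is a region with compact closure in $M$.

Put $J=J^+\cup J^-$. The *hull* $h(O)=J^+(O)\cap J^-(O)$ of an open set $O$ is the smallest region containing $O$. Each of its components meets $O$.

We use the following standard facts (see [BGP]). Every spacetime has a Cauchy surface $\Sigma$ that each worldline meets exactly once; we use only such Cauchy surfaces. If $K$ is compact, then $J^\pm(K)$ are closed, and $J(K)\cap\Sigma$ and $J^+(K)\cap J^-(K)$ are compact.

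For regions $A\subset B$, the inclusion is Cauchy if and only if every worldline meeting $B$ meets $A$. Indeed, in that case a Cauchy surface of $A$ is one of $B$. Say that a region $S$ is *rooted* in a region $T$ if $S\cap T$ is Cauchy in $S$.

- **(G1)** If regions $S_i$ are rooted in $T$, then $T\cup\bigcup_iS_i$ is a region in which $T$ is Cauchy.
- **(G2)** If $S_1$ and $S_2$ are rooted in $T$, so is $S_1\cap S_2$.
- **(G3)** Two local isometries that agree on an open set meeting every component of their domain are equal. In particular, agreement on a Cauchy region suffices.

Statements (G1) and (G2) are checked on each worldline. For (G2), use that three pairwise intersecting intervals have a common point. Statement (G3) is the usual rigidity of isometries.

**Lemma 2.1.** *Let $A$ be a Cauchy region of $M$, and let $K_0\subset A$ and $K\subset M$ be compact. There are $A'\Subset A$ containing $K_0$ and $M'\Subset M$ containing $K$ such that $A'$ is a Cauchy region of $M'$.*

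*Proof.* Take a Cauchy surface $\Sigma$ of $A$ and a region $B\Subset M$ containing $K$. Choose $A'\Subset A$ containing $K_0$ and $J(\overline B)\cap\Sigma$. Put $M'=h(A'\cup B)$.

Let $z\in M'\setminus A'$, say with $z\in J^+(\Sigma)$. Write $y\le z\le y'$ with $y,y'\in A'\cup B$. Suppose $y'\in A'$. Then $y\in B$, and a worldline through $y,z,y'$ meets $\Sigma$ at a point of $A'$ no later than $z$. This forces $z\in A'$, a contradiction. Hence $y'\in B$, and every worldline through $z$ meets $J^-(B)\cap\Sigma\subset A'$. ∎

**Lemma 2.2.** *Let regions $S_i$ be rooted in $T$. Suppose given morphisms $T\to N$ and $S_i\to N$, where the $i$-th agrees with the first on $S_i\cap T$. Then they glue uniquely to a morphism $S=T\cup\bigcup_iS_i\to N$.*

*Proof.* By (G2) and (G3) they glue to a local isometry $\phi$. For a worldline $\gamma:\mathbb R\to N$, put
$$Y=\{(s,x)\in\mathbb R\times S:\gamma(s)=\phi(x)\}.$$
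This set is closed, and $Y\to\mathbb R$ is a local homeomorphism. Each component of $Y$ is therefore the graph of a maximal partial lift of $\gamma$, which is a worldline of $S$. So each component meets $\mathbb R\times T$.

But $Y\cap(\mathbb R\times T)\cong\gamma^{-1}(\phi T)$ is an interval. Hence $Y$ has at most one component. As $\gamma$ was arbitrary, $\phi$ is injective with causally convex image. ∎

Let $A\to S$ be Cauchy and let $A\to T$ be any morphism. Call $S$ and $T$ *compatible over $A$* if these morphisms can be completed to a commutative square in $\mathbf{Loc}$. In that case (G1), (G3) and Lemma 2.2 show that the union of the images of $S$ and $T$ is a pushout $S\cup_AT$ in $\mathbf{Loc}$, in which $T$ is Cauchy. The overlap of $S$ and $T$ in this pushout may be larger than $A$.

**Lemma 2.3.** *Let $A\to S$ be Cauchy and let $A\to T$ be any morphism. Suppose that regions $S_\alpha\supset A$ cover $S$, and that regions $T_\beta\supset A$ of $T$ cover $J_T(A)$. If every $S_\alpha$ is compatible with every $T_\beta$ over $A$, then $S$ is compatible with $T$ over $A$.*

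*Proof.* By Lemma 2.2 there is a largest region $C$ with $A\subset C\subset S$ to which $A\to T$ extends. Call the extension $\phi$.

We first show that the graph of $\phi$ is closed in $S\times T$. Suppose $c_n\to a$ and $\phi(c_n)\to b$. Intersecting $J_S(\{a,c_1,c_2,\dots\})$ with a Cauchy surface of $A$ gives a compact set $K\subset A$. Each $c_n$ is causally related to a point of $K$ within $C$. Hence $b\in J_T(K)$.

Choose $\alpha,\beta$ with $a\in S_\alpha$ and $b\in T_\beta$, and work in $S_\alpha\cup_AT_\beta$. By (G3), the points $c$ and $\phi(c)$ coincide there for all $c\in C\cap S_\alpha\cap\phi^{-1}(T_\beta)$. So $a$ and $b$ coincide there. The overlap $S_\alpha\cap T_\beta$ is a region of $S$ to which $A\to T$ extends. Thus $a\in C$ and $\phi(a)=b$.

Gluing $S$ to $T$ along $\phi$ therefore gives a Hausdorff Lorentzian manifold $R$. The closed set $R\setminus T$ is the disjoint union of the relatively open sets $S_\pm=J_S^\pm(C)\setminus C$, so both are closed in $R$. Since $S_+$ is a future set in the open set $S$, a worldline of $R$ that enters $S_+$ stays there. The time-reversed statement holds for $S_-$. So each worldline $\gamma$ meets $T$ in an interval.

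Each component of $\gamma^{-1}(S)$ gives a worldline of $S$, and so meets $\gamma^{-1}(A)$. It follows that $\gamma$ always meets $T$, and hence meets a Cauchy surface of $T$ exactly once. It also follows that $\gamma^{-1}(S)$ is an interval, because $\gamma^{-1}(A)$ is one. Thus $R$ is a spacetime in which $S$ and $T$ are regions. ∎

## 3. The localization is discrete

### 3.1 A formula for mapping spaces

Let $\mathbf E$ be a small category and $W$ a set of morphisms containing the identities. Let $s,t$ be the source and target functors on the full subcategory of the arrow category spanned by $W$. For a presheaf of spaces $F$ on $\mathbf E$, put
$$F^+=t_!s^*F.$$
If $F$ is set-valued, $F^+(U)$ is the classifying space of the category of data
$$U\to P\xleftarrow{\,w\,}Q,\qquad w\in W,\quad x\in F(Q).\tag{2}$$

The functor $s$ has the fully faithful left adjoint $U\mapsto\mathrm{id}_U$, so $s_!s^*F\simeq F$. The transformation $s\Rightarrow t$ thus gives a map $\eta:F\to F^+$, with $\eta(x)=[U=U=U,x]$. Writing $s^*F$ as a colimit of representables exhibits $\eta$ as a colimit of maps $\mathbf E(-,w)$ with $w\in W$.

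We identify homotopy discrete spaces with sets.

**Lemma 3.1.** *Put $F_0=\mathbf E(-,N)$ and $F_{n+1}=F_n^+$. If all $F_n$ are set-valued, then $G=\operatorname{colim}_nF_n$ is the presheaf of mapping spaces into $N$ in the $\infty$-localization of $\mathbf E$ at $W$.*

*Proof.* For $w:Q\to P$ in $W$, define $F_n(Q)\to F_{n+1}(P)$ by $x\mapsto[P=P\leftarrow Q,x]$. Its composites with $w^*$ on either side equal $\eta$. So $G$ inverts $W$.

Let $\lambda$ be the $\infty$-localization functor. The functor $\lambda_!$ inverts every $\eta$. Hence $G\simeq\lambda^*\lambda_!G\simeq\lambda^*\lambda_!F_0$, which is the stated presheaf. ∎

### 3.2 The inductive step

Call a presheaf of sets $F$ on $\mathbf{Loc}$ *good* if it has the following two properties.

- **(F1)** Restriction along a Cauchy morphism is injective.
- **(F2)** Let $Q,Q_1,Q_2$ be Cauchy regions of one spacetime, with $Q\subset Q_1\cap Q_2$. If $x\in F(Q)$ extends to $Q_1$ and to $Q_2$, then it extends to $Q_1\cup Q_2$.

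Representable presheaves are good, by (G3) and Lemma 2.2.

Fix a good $F$ and a spacetime $U$. Call $U\to P$ *reduced* if its image meets every component of $P$. By (G3), the isomorphism classes of reduced $U\to P$ form a poset $\mathcal M$, with least element $U$. If $P_1,P_2\le P$, then $P_1$ and $P_2$ have a meet in $\mathcal M$: the union of the components of $P_1\cap P_2\subset P$ that meet $U$.

Let $Z(U)$ be the poset of data $(P,Q,x)$ as in (2), with $U\to P$ reduced and $Q\subset P$. Discarding the components that miss $U$ is right adjoint to its inclusion into the category of all data (2). So $F^+(U)\simeq|Z(U)|$.

A *marking* is a connected component of a fibre of $Z(U)\to\mathcal M$. By (F1) and (F2), two elements of a fibre with a common lower bound in that fibre have a common upper bound there. So every marking is directed.

Call a marking $\mu'$ a *child* of $\mu$ if some element of $\mu'$ is $\le$ some element of $\mu$. *Descendants* are iterated children, including $\mu$ itself.

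**Lemma 3.2.** *Every component of $|Z(U)|$ is contractible. Any finitely many markings in one component have a common descendant.*

*Proof.* Call a finite set $\mathcal S\subset\mathcal M$ *closed* if it contains the meet of any two of its elements whenever that meet exists. Every finite set lies in a closed one, obtained by adding all existing meets of its nonempty subsets. Let $Z_{\mathcal S}$ be the preimage of $\mathcal S$ in $Z(U)$.

It suffices to prove the following for closed $\mathcal S$: each component of $Z_{\mathcal S}$ is contractible and contains a marking that descends from all its markings. We use induction on $|\mathcal S|$. Let $P\in\mathcal S$ be maximal. Then $\mathcal S'=\mathcal S\setminus\{P\}$ is closed.

For $z=(P,Q,x)$, let $\Lambda_z=\{z'\in Z_{\mathcal S'}:z'\le z\}$. The closure operator
$$(P',Q',x')\mapsto(P',\,P'\cap Q,\,x|_{P'\cap Q})$$
deformation retracts $\Lambda_z$ onto the finite poset of those $P'\le P$ in $\mathcal S'$ that are rooted in $Q$. By (G2) this poset is closed under meets. So it is empty or has a least element.

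For each marking $\mu$ over $P$, the directed union $\Lambda_\mu=\bigcup_{z\in\mu}\Lambda_z$ is therefore empty or contractible. The poset $\Lambda_\mu\cup\mu$ is directed, hence contractible. The space $|Z_{\mathcal S}|$ is obtained from $|Z_{\mathcal S'}|$ by attaching $|\Lambda_\mu\cup\mu|$ along $|\Lambda_\mu|$, for every such $\mu$.

If $\Lambda_\mu$ is empty, this adds a contractible component with a single marking. Otherwise the homotopy type is unchanged, and $\mu$ has a child in $Z_{\mathcal S'}$. Both assertions follow. ∎

**Proposition 3.3.** *If $F$ is good, then $F^+$ is set-valued and good, and $\eta:F\to F^+$ is injective.*

*Proof.* By Lemma 3.2, $F^+(U)=\pi_0Z(U)$.

Suppose $\eta(x)=\eta(x')$. A marking over the least element $U$ has no other descendants. So $(U,U,x)$ and $(U,U,x')$ lie in one marking. That marking is directed, so $x=x'$.

Let $U\to U'$ be Cauchy. Let $Z'\subset Z(U)$ consist of the triples for which $P$ is compatible with $U'$ over $U$. The restriction functor $Z(U')\to Z'$ has the left adjoint
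$$(P,Q,x)\mapsto(U'\cup_UP,\,Q,\,x).$$
So $F^+(U')=\pi_0Z'$. The subposet $Z'$ is the preimage of a down-closed subset of $\mathcal M$, so it is closed under descendants. By Lemma 3.2, the map $\pi_0Z'\to\pi_0Z(U)$ is injective. This proves (F1).

Now let $U\subset U_1\cap U_2$ be as in (F2), and suppose that $\xi\in F^+(U)$ extends to both $U_i$. Then $\xi$ has a representative compatible with $U_1$ and another compatible with $U_2$. A common descendant is compatible with both. By Lemma 2.3 it is compatible with $U_1\cup U_2$. This proves (F2). ∎

For each $N$ we obtain presheaves of sets
$$\mathbf{Loc}(-,N)=F_0\subset F_1\subset\cdots,\qquad G_N=\bigcup_nF_n=\mathbf{Loc}[W^{-1}](-,N).$$

**Proof of Theorem C.** If $U\in\mathbf C$ and $(P,Q,x)\in Z(U)$, then $P,Q\in\mathbf C$. So $F\mapsto F^+$ commutes with restriction to $\mathbf C$. By Lemma 3.1, the mapping spaces of the $\infty$-localization of $\mathbf C$ are the sets $G_N(U)$, which contain $\mathbf C(U,N)$. That localization therefore equals its homotopy category $\mathbf D$. ∎

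### 3.3 The prefactorization operad

For an orthogonal category $\mathbf B$, let $\mathcal P_{\mathbf B}$ be the operad whose operations are the tuples of pairwise orthogonal morphisms with a common target, including empty tuples [BPSW]. Thus
$$\mathcal P_{\mathbf C}(U_1,\dots,U_r;N)=\mathbf{Loc}\big(\textstyle\bigsqcup_iU_i,N\big).$$
Let $\mathcal Q$ be the localization of $\mathcal P_{\mathbf C}$ at $W$ as an $\infty$-operad.

**Proposition 3.4.** *$\mathcal Q$ is an ordinary operad, with $\mathcal Q(U_1,\dots,U_r;N)=G_N(\bigsqcup_iU_i)$. The canonical map*
$$\pi:\mathcal Q\to\mathcal P_{\mathbf D},\qquad\xi\mapsto(\xi|_{U_i})_i,$$
*is bijective in arities $0$ and $1$, and surjective in arity $2$.*

*Proof.* Let $\mathbf E$ be the symmetric monoidal envelope of $\mathcal P_{\mathbf C}$. Its objects are finite families in $\mathbf C$. A morphism $(U_i)\to(P_j)$ is a morphism $\bigsqcup U_i\to\bigsqcup P_j$ carrying each $U_i$ into a single $P_j$.

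By the universal properties of envelopes and of symmetric monoidal localizations [HA, §§2.2.4, 4.1.7], the envelope of $\mathcal Q$ is the $\infty$-localization of $\mathbf E$ at families of Cauchy morphisms. The operations of $\mathcal Q$ are the maps into one-element families.

For a presheaf of sets $F$ on $\mathbf{Loc}$, consider the data (2) for the presheaf $F\circ\bigsqcup$ at the object $(U_i)$. Taking disjoint unions and reducing gives a functor from these data to $Z(\bigsqcup U_i)$. This functor has a left adjoint, which gives $P$ its finest decomposition into unions of components such that each $U_i$ lies in one summand. These summands belong to $\mathbf C$.

Hence $(F\circ\bigsqcup)^+\simeq F^+\circ\bigsqcup$, compatibly with $\eta$. Lemma 3.1 gives the formula for $\mathcal Q$, and with it the claim in arities $0$ and $1$. Surjectivity in arity $2$ follows from the definition of orthogonality in $\mathbf D$. ∎

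## 4. The map $\pi$ is bijective after shrinking

The aim of this section is the following result.

**Proposition 4.1.** *Let $U_i'\Subset U_i$ for $1\le i\le r$, with $U_i,U_i'\in\mathbf C$.*

1. *If $\xi,\xi'\in\mathcal Q(U_1,\dots,U_r;N)$ and $\pi\xi=\pi\xi'$, then $\xi$ and $\xi'$ agree on $\bigsqcup U_i'$.*
2. *The restriction to $(U_i')$ of any element of $\mathcal P_{\mathbf D}(U_1,\dots,U_r;N)$ lies in the image of $\pi$.*

Fix $N$. A *chart* is a spacetime $M\in\mathbf{Loc}$ with an element $\xi\in G_N(M)$. A *chart map* is a morphism preserving these elements. Regions of charts are charts.

Since $G_N$ inverts $W$, a chart structure extends uniquely along a Cauchy morphism. For the same reason, a morphism between charts is a chart map as soon as it is one on a Cauchy region.

A chart has *level $n$* if $\xi\in F_n(M)$. It has *almost level $n$* if every $V\Subset M$ has level $n$. Both properties pass to regions. By construction, a chart has level $n+1$ exactly when it has a chart map to a chart with a Cauchy region of level $n$.

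We use $Z(U)$ for $F=F_n$. In each triple $(P,Q,x)$, the element $x$ makes $P$ a chart, and the order relations are chart maps. Two triples lie in the same component exactly when they induce the same chart structure on $U$.

**Lemma 4.2.**

1. *Let $U\to P_j$ be finitely many chart maps, where each $P_j$ has a Cauchy region of level $n$. Then they all factor, by chart maps, through one chart map $U\to S$, where $S$ has a Cauchy region of level $n$.*
2. *Let $Q$ and $T$ be regions of level $n$ in a chart $P$, with $Q$ Cauchy. Then there are regions $Q=Q_{-1},Q_0,\dots,Q_l=T$ of level $n$, each rooted in its predecessor.*

*Proof.* For (1), reduce the $P_j$ and take a common descendant.

For (2), let $P_0$ be the union of the components of $P$ meeting $T$. We omit the elements $x$ from the notation. Let $\mu_0$ be the marking of $(P_0,P_0\cap Q)$ in $Z(T)$. The marking of $(T,T)$ lies in the same component and has no other descendants. So it is the last term of a sequence of successive children $\mu_0,\dots,\mu_l$, lying over $P_0\supset\dots\supset P_l=T$.

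Using directedness, choose successively $(P_j,Q_j)\in\mu_j$ above $(P_j,P_j\cap Q_{j-1})$ and above some element of $\mu_{j+1}$. The second condition ensures that $(P_{j+1},P_{j+1}\cap Q_j)\in\mu_{j+1}$, so the process continues. At the last step take $Q_l=T$. Each $Q_j\cap Q_{j-1}$ contains a Cauchy region of $P_j$, so $Q_j$ is rooted in $Q_{j-1}$. ∎

**Lemma 4.3.** *The following hold for all $n$.*

- **(a$_n$)** *If regions $U,V$ of a chart have almost level $n$ and $V$ is rooted in $U$, then $U\cup V$ has almost level $n$.*
- **(b$_n$)** *If a chart has a Cauchy region of level $n$, then any finitely many of its regions of level $n$ lie in one Cauchy region of almost level $n$.*

*Proof.* Statement (a$_n$) implies (b$_n$): start with the given Cauchy region and add the regions of Lemma 4.2(2) one at a time.

In proving (a$_n$) we may assume that $U,V$ have level $n$. Indeed, write a compact subset of $U\cup V$ as $K_1\cup K_2$, with $K_1\subset U$ and $K_2\subset V$ compact. Lemma 2.1 gives $V'\Subset V$ containing $K_2$, with a Cauchy region $A'\Subset U\cap V$. Choose $U'\Subset U$ containing $K_1\cup\overline{A'}$, and replace $U,V$ by $U',V'$.

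Now (a$_0$) follows from Lemma 2.2. We deduce (a$_{n+1}$) from (b$_n$).

Put $A=U\cap V$. Choose chart maps $U\to P$ and $V\to P'$ whose targets have Cauchy regions of level $n$. By Lemma 4.2(1), the maps from $A$ to $P$ and $P'$ factor through a chart $S$ with a Cauchy region $T$ of level $n$. Regard $U,S,T$ as regions of $P$. By (b$_n$), there is a Cauchy region $Q\supset T$ of $P$ of almost level $n$.

Let $V'\subset V$ be a region with a Cauchy region $A'\Subset A$. By Lemma 2.1 it suffices to show that $U\cup V'$ has almost level $n+1$. Put
$$B_\pm=J_P^\pm(\overline{A'})\setminus(S\cup U),\qquad P''=P\setminus(B_+\cup B_-).$$
Since $\overline{A'}\subset S\cap U$, the set $B_+$ is a closed future set and $B_-$ is a closed past set. So $P''$ is a region containing $S\cup U$.

We claim that $P''$ is rooted in $Q$. Otherwise some worldline $\gamma$ meets $P''$ and $Q$ in disjoint nonempty intervals. Say the second is later. Then it lies in $B_+$, and its past endpoint $z$ lies in $B_+\setminus Q$.

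Take a worldline that passes through a point of $\overline{A'}\subset S$, then through $z$, and then follows $\gamma$. It meets $S$, so it meets $T\subset Q$. It can do so only after $z$. Causal convexity gives $z\in S$, which contradicts $z\in B_+$. The claim follows.

By construction, $J_{P''}(A')\subset S\cup U$. Over $A'$, the spacetime $V'$ is compatible with $S$ (inside $P'$) and with $U$ (inside the original chart). By Lemma 2.3 the pushout $R=V'\cup_{A'}P''$ exists.

This pushout is a chart with the Cauchy region $P''\cap Q$ of almost level $n$. By Lemma 2.1 it has almost level $n+1$. Finally, $U\cup V'=V'\cup_{A'}U$ maps to $R$. This is a chart map, because it is one on the Cauchy region $U$. ∎

**Lemma 4.4.** *Let $u_i:U_i\to M$ and $u_i':U_i\to M'$ be finitely many chart maps. There is a unique morphism $\phi:h(\bigcup_iu_iU_i)\to M'$ with $\phi u_i=u_i'$ for all $i$. It is a chart map on every relatively compact region of its domain.*

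*Proof.* Uniqueness is (G3). For existence, use induction on a common level of $M$ and $M'$. At level $0$ both are regions of $N$, and $\phi$ is an inclusion.

At level $n+1$ we may enlarge $M,M'$ so that they have Cauchy regions of level $n$. This is harmless: the domain of $\phi$ does not change, and its image must lie in the hull of the $u_i'U_i$. By Lemma 4.2(1), both $u_i$ and $u_i'$ factor through a chart $S_i$ with a Cauchy region $T_i$ of level $n$. Regard these as regions of $M$.

For any choice of $T_i'\Subset T_i$, statement (b$_n$) shows that all the $T_i'$ map into one region of level $n$ in $M$, and likewise in $M'$. By induction we get a morphism $h(\bigcup T_i')\to M'$. By uniqueness, these morphisms assemble over the directed union to a morphism
$$T=h\big(\textstyle\bigcup T_i\big)\to M',$$
which is a chart map on relatively compact regions.

It agrees with $S_i\to M'$ on $T_i$, hence on $S_i\cap T$. By Lemma 2.2 it extends to the region $T\cup\bigcup S_i$, which contains the required hull. Since $T$ is Cauchy in this region, Lemma 2.1 shows that the extension is a chart map on relatively compact regions. ∎

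**Lemma 4.5.** *Let $U_1,\dots,U_r$ be charts, with $r\ge2$. Suppose that each pair admits chart maps $U_i\to M_{ij}\leftarrow U_j$. For any $U_i'\Subset U_i$, there is one chart receiving chart maps from all the $U_i'$.*

*Proof.* Use induction on a common level of the $M_{ij}$. At level $0$ take $N$.

At level $n+1$, enlarge each $M_{ij}$ to have a Cauchy region of level $n$. By Lemma 4.2(1), all the maps out of $U_i$ factor through one chart $S_i$ with a Cauchy region $T_i$ of level $n$. By Lemma 2.1, choose a region $S_i'\subset S_i$ containing $U_i'$, with a Cauchy region $T_i'\Subset T_i$.

Choose also $T_i'\Subset T_i''\Subset T_i$. By (b$_n$), the charts $T_i''$ and $T_j''$ map into a region of level $n$ in $M_{ij}$. By induction, all the $T_i'$ map to one chart.

We now replace $T_i'$ by $S_i'$, one index at a time. Suppose that charts $Y_j\in\{T_j',S_j'\}$ all map to a chart $R$, with $Y_i=T_i'$. We may assume that $R$ is the hull of their images. Then the regions $h(Y_i\cup Y_j)$, for $j\ne i$, cover $J_R(Y_i)$.

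By Lemma 4.4, the region $h(Y_i\cup Y_j)$ maps to $M_{ij}$ under $Y_i$. So it is compatible with $S_i'$ over $T_i'$. By Lemma 2.3, the pushout $S_i'\cup_{T_i'}R$ exists. It is a chart containing $R$ as a Cauchy region. The map into it from $S_i'$ is a chart map, because it is one on $T_i'$. ∎

**Proof of Proposition 4.1.** For (1), apply Lemma 4.4 to the two chart structures on $\bigsqcup U_i$. The morphism $\phi$ is the identity.

For (2) we may assume $r\ge2$. The given tuple makes each $U_i$ a chart. Since $\pi$ is surjective in arity $2$, these structures extend to each $U_i\sqcup U_j$. Lemma 4.5 gives chart maps $U_i'\to R$.

By Lemma 4.4, the hull of $U_i'\cup U_j'$ in $R$ maps to $U_i\sqcup U_j$, compatibly with the inclusions. So no causal curve in $R$, even a constant one, joins $U_i'$ to $U_j'$. Hence $\bigsqcup U_i'\to R$ is a morphism. Pulling back the chart structure of $R$ gives the required lift. ∎

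## 5. Theories as prefactorization algebras

Let $\mathcal D(k)$ be the derived $\infty$-category of $k$. Let $\mathcal A$ be the symmetric monoidal $\infty$-category of associative algebras in $\mathcal D(k)$. It is presented by $\mathbf{dgAlg}(k)$.

Call an operad in sets *polyhedral* if each colour has exactly one nullary operation and the unary restrictions of any operation are pairwise distinct. Here restriction means inserting nullary operations.

In such an operad, the operations with target $t$, taken up to permutation of inputs and ordered by restriction, form a poset $K_t$. It has a least element, and its lower intervals are Boolean. Call its elements *simplices* and its unary elements *vertices*. Distinct simplices may have the same vertices.

Let $K$ be such a poset, with a cofibrant complex $X_v$ for each vertex $v$. Let $\Omega_K$ be the cobar construction of the coalgebra
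$$\bigoplus_{\sigma\in K}\ \bigotimes_{v\in\sigma}X_v[1],$$
whose comultiplication splits a simplex into ordered pairs of complementary faces. As a graded algebra, $\Omega_K$ is free on the complexes $(\bigotimes_{v\in\sigma}X_v)[|\sigma|-1]$ for nonempty $\sigma$. As a complex,
$$\Omega_K=\bigoplus_{n\ge0}\Big(\bigoplus_{\lambda}C_K(\lambda)\otimes X_{\lambda(1)}\otimes\dots\otimes X_{\lambda(n)}\Big)_{\Sigma_n}.\tag{3}$$
Here $\lambda$ runs over the maps from $\{1,\dots,n\}$ to the vertices. A basis element of $C_K(\lambda)$ is an ordered partition of $\{1,\dots,n\}$ together with, for each block, a simplex onto whose vertices $\lambda$ maps that block bijectively. Its degree is $n$ minus the number of blocks. The differential splits blocks, as in the cellular chain complex of the permutohedron [Mi].

**Lemma 5.1.** *Suppose that $K$ is the poset of finite cliques of a graph without loops. Then the map*
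$$\Omega_K\longrightarrow T\big(\textstyle\bigoplus_vX_v\big)\big/\big([X_v,X_{v'}]:v,v'\text{ adjacent}\big)$$
*that kills the generators with $|\sigma|\ge2$ is a quasi-isomorphism. Here $T$ denotes the tensor algebra.*

*Proof.* The complex $C_K(\lambda)$ is the cellular chain complex of a subcomplex of the permutohedron. Its cells are dual to those strata of the braid arrangement that lie in
$$\{x\in\mathbb R^n:\ x_i\ne x_j\text{ whenever }i\ne j\text{ and }\lambda(i),\lambda(j)\text{ are not adjacent}\}.$$
The subcomplex is thus homotopy equivalent to this open set, whose components are convex.

So $C_K(\lambda)$ has homology only in degree $0$. That homology is free on the orderings of $\{1,\dots,n\}$, modulo swaps of consecutive elements with adjacent labels. Replacing $C_K(\lambda)$ by it in (3) gives the target of our map.

Equal labels never share a block and are never swapped. So $C_K(\lambda)\to H_0C_K(\lambda)$ is a quasi-isomorphism of bounded complexes of free modules over the group ring of the stabilizer of $\lambda$. It is therefore an equivariant homotopy equivalence, and the lemma follows from (3). ∎

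**Lemma 5.2.** *Let $\mathcal R$ be polyhedral, and let $(X_c)$ be cofibrant complexes indexed by its colours. The free object of $\mathrm{Alg}_{\mathcal R}(\mathcal A)$ on $(X_c)$ has value $\Omega_{K_t}$ at $t$, where $X_v=X_c$ for a vertex $v:c\to t$.*

*Proof.* The tensor product of $\mathcal A$ preserves weakly contractible colimits in each variable. Indeed, the functor $A\mapsto\mathrm{RMod}_A$ to presentable $k$-linear $\infty$-categories is conservative and symmetric monoidal, and it preserves such colimits [HA, §4.8.5].

Let $\mathcal R_0\subset\mathcal R$ consist of the identities and the nullary operations. The unit of $\mathcal A$ is initial, so $\mathcal R_0$-algebras are just families of objects of $\mathcal A$. The operadic left Kan extension along $\mathcal R_0\to\mathcal R$ is indexed at $t$ by $K_t$, which is contractible. The relevant colimits are thus operadic colimits. By [HA, §§3.1.1, 3.1.3], the free object has value
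$$\operatorname{colim}_{\sigma\in K_t}\ \bigotimes_{v\in\sigma}T(X_v),$$
with the colimit taken in $\mathcal A$.

By Lemma 5.1 for complete graphs, this diagram is weakly equivalent to $\sigma\mapsto\Omega_{K_{\le\sigma}}$. Each latching map $\Omega_{K_{<\sigma}}\to\Omega_{K_{\le\sigma}}$ freely attaches a cofibrant complex of generators, so it is a cofibration. Hence the homotopy colimit is the ordinary colimit $\Omega_{K_t}$. ∎

Let $\mathcal O_{\mathbf B}$ be the operad of [BSW, Definition 3.6], whose algebras are the theories on $\mathbf B$. An operation is an ordered word of inputs labelled by morphisms to a common target, modulo swaps of consecutive inputs with orthogonal labels.

**Proposition 5.3.** *Let $k$ be any commutative ring. Suppose that no morphism of $\mathbf B$ is orthogonal to itself. Then $\mathcal O_{\mathbf B}\otimes k$ is admissible and $\Sigma$-cofibrant, and there are equivalences, natural in $\mathbf B$,*
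$$\mathrm{QFT}_\infty(\mathbf B)\simeq\mathrm{Alg}_{\mathcal O_{\mathbf B}}(\mathcal D(k))\simeq\mathrm{Alg}_{\mathcal P_{\mathbf B}}(\mathcal A).$$

*Proof.* Fix a total order on the morphisms of $\mathbf B$. Order the inputs of an operation by their labels, breaking ties by position in the word. This is well defined because equal labels are never swapped. It is equivariant, and composing at other inputs does not change the relative order of two inputs. It therefore defines a $\Sigma$-splitting in the sense of [Hi, §2.5].

Hinich proves that a $\Sigma$-split dg operad with cofibrant components is admissible and $\Sigma$-cofibrant [Hi, §2.6]. He also proves that if the chains of a topological operad are admissible and $\Sigma$-cofibrant, then their dg algebras present the $\infty$-category of algebras in $\mathcal D(k)$ [Hi, Theorem 4.1.1]. This gives the first equivalence.

The ordinary operad $\mathcal O_{\mathbf B}$ is the Boardman–Vogt tensor product of $\mathcal P_{\mathbf B}$ and the associative operad [BPSW, §2]. This gives a natural functor
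$$\mathrm{Alg}_{\mathcal O_{\mathbf B}}(\mathcal D(k))\to\mathrm{Alg}_{\mathcal P_{\mathbf B}}(\mathcal A).$$
On both sides, the forgetful functor to families in $\mathcal D(k)$ is conservative, preserves sifted colimits and has a left adjoint. By [HA, 4.7.3.16] it suffices to show that the comparison of free objects is an equivalence.

For $\mathcal P_{\mathbf B}$, the poset $K_t$ consists of the cliques of the orthogonality graph on morphisms into $t$. The free $\mathcal O_{\mathbf B}$-algebra has as its value at $t$ the target of the map in Lemma 5.1. Under Lemma 5.2 the comparison is that map, which is a quasi-isomorphism. ∎

The proposition applies to $\mathbf C$ and $\mathbf D$. To see this, let $\Gamma(M)$ be the set of maximal future-directed timelike geodesics $I\to M$ with a proper time parametrization. Extension of geodesics makes $\Gamma$ a functor on $\mathbf{Loc}$. It sends all morphisms to injections and Cauchy morphisms to bijections. So it descends to a functor on $\mathbf{Loc}[W^{-1}]$ with values in injections. Orthogonal morphisms of $\mathbf D$ have disjoint nonempty images under $\Gamma$, so none is orthogonal to itself.

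In particular, $\mathcal P_{\mathbf D}$ and $\mathcal Q$ are polyhedral. The universal property of $\mathcal Q$ now gives:

**Corollary 5.4.** *The theories in $\mathrm{QFT}_\infty(\mathbf C)$ satisfying the homotopy time-slice axiom form the $\infty$-category $\mathrm{Alg}_{\mathcal Q}(\mathcal A)$. The functor $L^*$ is identified with $\pi^*:\mathrm{Alg}_{\mathcal P_{\mathbf D}}(\mathcal A)\to\mathrm{Alg}_{\mathcal Q}(\mathcal A)$.*

## 6. Proof of Theorem A

Let $\mathcal R$ be $\mathcal Q$ or $\mathcal P_{\mathbf D}$, and let $\mathbf I_{\mathcal R}$ be the ind-completion of its symmetric monoidal envelope. This is an ordinary symmetric monoidal category. Each $\mathfrak A\in\mathrm{Alg}_{\mathcal R}(\mathcal A)$ extends, functorially and essentially uniquely, to a symmetric monoidal functor $\widetilde{\mathfrak A}:\mathbf I_{\mathcal R}\to\mathcal A$ preserving filtered colimits [HA, §4.8.1].

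Let $\widehat M\in\mathbf I_{\mathcal R}$ be the formal colimit of $\mathrm{RC}(M)$. Let $\epsilon_M:\widehat M\to M$ be the canonical map. Then $\widetilde{\mathfrak A}(\epsilon_M)$ is the additivity map (1). The objects $\widehat M$ span an operad $\widehat{\mathcal R}$, with
$$\widehat{\mathcal R}(M_1,\dots,M_r;N)=\lim_{V_i\in\mathrm{RC}(M_i)}\ \operatorname*{colim}_{V\in\mathrm{RC}(N)}\mathcal R(V_1,\dots,V_r;V).$$

**Step 1: the induced map $\widehat\pi:\widehat{\mathcal Q}\to\widehat{\mathcal P}_{\mathbf D}$ is an isomorphism.** Take an operation of the target. For given $(V_i)$, choose $V_i\Subset V_i'\Subset V_i''$ in $\mathrm{RC}(M_i)$. The component at $(V_i')$ is a restriction of the component at $(V_i'')$. So it lifts along $\pi$, by Proposition 4.1(2). By Proposition 4.1(1), the restriction of this lift to $(V_i)$ is independent of all choices. These restrictions form the unique preimage.

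**Step 2: operad maps into $\widehat{\mathcal R}$.** Restricting embeddings to relatively compact regions defines an operad map $\mathcal P_{\mathbf C}\to\widehat{\mathcal Q}$, for which $\epsilon$ is natural.

This map inverts each Cauchy inclusion $A\subset M$. Indeed, consider the Cauchy inclusions $A'\subset M'$ with $A'\in\mathrm{RC}(A)$ and $M'\in\mathrm{RC}(M)$. They are cofinal in $\mathrm{RC}(A)\times\mathrm{RC}(M)$, by Lemma 2.1 after discarding superfluous components. So $\widehat A\to\widehat M$ is a colimit of isomorphisms. We obtain $\kappa:\mathcal Q\to\widehat{\mathcal Q}$, and $\epsilon$ remains natural.

An operation of $\widehat{\mathcal P}_{\mathbf D}$ is the same as a tuple of unary operations, every two of which form a binary operation. This holds in $\mathcal P_{\mathbf D}$, and it survives directed colimits and limits. Since $\pi$ is bijective in arity $1$ and surjective in arity $2$, the rule $(f_i)\mapsto(\kappa f_i)$ defines an operad map
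$$\kappa':\mathcal P_{\mathbf D}\to\widehat{\mathcal P}_{\mathbf D},\qquad\kappa'\pi=\widehat\pi\kappa.$$
The maps $\epsilon_M$ are natural for $\kappa'$ too, because a morphism $\bigotimes\widehat M_i\to N$ in $\mathbf I_{\mathcal P_{\mathbf D}}$ is determined by its unary restrictions.

**Step 3: the inverse functor.** Define
$$\rho:\mathrm{Alg}_{\mathcal Q}(\mathcal A)\to\mathrm{Alg}_{\mathcal P_{\mathbf D}}(\mathcal A),\qquad\rho\mathfrak A=\widetilde{\mathfrak A}\circ\widehat\pi^{-1}\circ\kappa'.$$
Then $\epsilon$ gives natural transformations
$$\pi^*\rho\mathfrak A\simeq\widetilde{\mathfrak A}\kappa\longrightarrow\mathfrak A,\qquad\rho\pi^*\mathfrak B\simeq\widetilde{\mathfrak B}\kappa'\longrightarrow\mathfrak B.$$
Their components are the maps (1), so they are equivalences on additive theories.

The functor $\pi^*$ preserves and reflects additivity. Hence $\rho$ preserves it as well. So $\rho$ and $\pi^*$ restrict to inverse equivalences on additive theories. Corollary 5.4 completes the proof. ∎

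## 7. Proof of Theorem B

Let $m\ge3$, and let $\mathbb M=(\mathbb R^m,g)$ be Minkowski spacetime. Charts now refer to $N=\mathbb M$. We construct four pairwise orthogonal morphisms into $\mathbb M$ that do not come from an operation of $\mathcal Q$.

### 7.1 Four morphisms

Use coordinates $(t,x,y,\dots)$, with omitted coordinates equal to zero. Let $\varrho$ be the isometry $(t,x,y)\mapsto(-t,1-y,x)$, which fixes the remaining coordinates. It has order four and reverses time. For $0\le s\le\frac1{10}$ and $j\in\mathbb Z/4$, put
$$a_0(s)=\big(-\tfrac12,\ 1-\cos s,\ -\sin s\big),\qquad a_j=\varrho^ja_0,$$
$$c_j=a_j(0),\qquad\alpha_j=a_j\big((0,\tfrac1{10}]\big).$$
The vector $a_1(s')-a_0(s)$ has time component $1$ and spatial component
$$(\cos s,\sin s)+(\sin s',\,1-\cos s').$$
It is null for $s'=0$ and spacelike for $s'>0$. With $E_0=J^+(\overline{\alpha_0})$ and $E_j=\varrho^jE_0$, it follows that
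$$\alpha_0\subset J^-(c_1),\qquad E_0\cap E_1\subset J^-(c_1).\tag{4}$$

Consider the region $\big(I^+(\alpha_0)\cap\{t<-\frac25\}\big)\setminus J^+(c_0)$. For each $b\in\alpha_0$, it contains the part of $I^+(b)$ near $b$. As $\alpha_0$ is connected, all these parts lie in one component. Call that component $U_0$.

Choose a smooth function $\omega_0\ge0$ that is positive exactly on $I^+(\alpha_0)$. Put
$$\omega_j=\omega_0\circ\varrho^{-j},\qquad P_j=(\mathbb R^m,e^{2\omega_j}g),\qquad U_j=\varrho^jU_0\subset P_j.$$
Each $P_j$ carries the orientations of $\mathbb M$ and has the same causal structure.

The metric of $P_j$ is not flat on any neighbourhood of a point of $\alpha_j$. Indeed, flatness would give
$$\nabla d\omega_j=d\omega_j\otimes d\omega_j-\tfrac12\,g^{-1}(d\omega_j,d\omega_j)\,g.$$
Along straight lines this is an ODE for $d\omega_j$. Since $d\omega_j$ vanishes on $\alpha_j$, the function $\omega_j$ would vanish nearby, which it does not.

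The set $\mathbb M\setminus E_j$ is a Cauchy region of both $P_j$ and $\mathbb M$. Its inclusion in $\mathbb M$ makes $P_j$ a chart. Let $f_j\in\mathbf D(U_j,\mathbb M)$ be the induced chart structure on $U_j$.

**Lemma 7.1.** *The morphisms $f_0,\dots,f_3$ are pairwise orthogonal.*

*Proof.* By symmetry it suffices to treat $(f_0,f_2)$ and $(f_0,f_1)$.

For the first pair, make $P=(\mathbb R^m,e^{2\omega_0+2\omega_2}g)$ a chart using its flat Cauchy region $\{t<-\frac12\}$. The set $U_0$ misses $E_2$, so $J^-(U_0)$ does too. Thus $J^-(U_0)$ is a common region of $P$ and $P_0$. It is rooted in $\{t<-\frac12\}$, so its two chart structures agree. The same holds with $0$ and $2$ exchanged. So $f_0$ and $f_2$ are restrictions of one chart to causally disjoint regions.

For the second pair, let $S\subset P_1$ be the component of
$$\{t>0\}\setminus\big(E_0\cup J^-(c_1)\big)$$
that contains $U_1$. This component exists by (4). Put $T=S\setminus E_1$.

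Take a worldline through a point of $S\cap E_1$. Its last point in $E_1$ lies outside $J^-(c_1)$, and so outside $E_0$ by (4). That point therefore lies in $S$, and the worldline enters $T$ immediately afterwards. Hence $T$ is Cauchy in $S$. So $f_1$ factors in $\mathbf D$ through the inclusion $T\subset\mathbb M$.

Since $T$ misses $E_0$, it is also a region of $P_0$, with the same chart structure. There it is causally disjoint from $U_0$, because $J^+(U_0)\subset E_0$ and $J^-(U_0)\subset\{t<0\}$. Thus $f_0\perp f_1$. ∎

### 7.2 They have no common extension

The idea is that a zigzag to $\mathbb M$ must pass through every point of every arc $\alpha_j$. Before it reaches a point of $\alpha_j$, it must already have passed a point of $\alpha_{j+1}$. We make this precise with a crossing number.

Fix $d\in\alpha_j$ and a future-directed unit-speed timelike line $\ell:\mathbb R\to\mathbb M$ with $\ell(0)=d$. A chart $M$ gives an injection $\Gamma(M)\to\Gamma(\mathbb M)$. Let $\ell_M:I_M\to M$ be the preimage of $\ell$, and put $I_M=\emptyset$ if there is none. A chart map $M\to M'$ gives an inclusion $I_M\subset I_{M'}$.

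Call a parameter $s$ *inner* if $(-1)^js>0$. The geodesic $\ell_{P_j}$ agrees with $\ell$ at all other parameters, including $0$. At small inner parameters it lies in $U_j$.

A *copy of $d$* in a chart $M$ is the image of $d$ under a chart map from a region of $P_j$ containing $d$. A copy can only be the point $\ell_M(0)$. For a chart map $M\to M'$, the chart $M$ has a copy exactly when $M'$ has one and $0\in I_M$. The chart $\mathbb M$ has no copy, because it is flat.

Let $\theta$ be the indicator function of $[0,\infty)$.

**Lemma 7.2.** *There are functions $\Psi_M:I_M\to\mathbb Z$, one for each chart $M$ and compatible with chart maps, such that:*

1. *$\Psi_{\mathbb M}=0$;*
2. *$\Psi_M$ is constant if $M$ has no copy of $d$;*
3. *$\Psi_M$ is nonzero at all inner parameters in $I_M$ if $M$ has a copy of $d$.*

*Proof.* Let $G'(M)$ be the set of pairs consisting of a chart structure on $M$ and a function $\Psi:I_M\to\mathbb Z$. We require $\Psi-\theta$ to be constant if there is a copy of $d$, and $\Psi$ to be constant otherwise. This is a presheaf on $\mathbf{Loc}$, because $\theta$ is constant on intervals missing $0$.

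Each fibre of $G'\to G_{\mathbb M}$ is a point if $I_M=\emptyset$ and a $\mathbb Z$-torsor otherwise. Cauchy morphisms preserve this alternative. So $G'$ inverts $W$. By the Yoneda lemma in $\mathbf{Loc}[W^{-1}]$, the element $(\mathrm{id},0)\in G'(\mathbb M)$ defines a section $G_{\mathbb M}\to G'$. This gives functions satisfying (1) and (2).

The function $\Psi_{P_j}$ vanishes on the flat side of $d$. So it equals $\theta$ for even $j$ and $\theta-1$ for odd $j$. A chart with a copy of $d$ has the same function near $0$, and hence on all of $I_M$. This proves (3). ∎

**Proposition 7.3.** *The operation $(f_0,f_1,f_2,f_3)$ is not in the image of $\pi$.*

*Proof.* Suppose that $\xi\in G_{\mathbb M}(\bigsqcup U_j)$ restricts to the $f_j$. Represent $\xi$ by a finite zigzag
$$\textstyle\bigsqcup U_j=M_0,\ M_1,\ \dots,\ M_q=\mathbb M,$$
each step being a forward morphism or a backward Cauchy morphism. The remainder of the zigzag makes each $M_i$ a chart, and each step is a chart map.

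For any $d$ and $\ell$ as above, all the intervals $I_{M_i}$ are nonempty, and consecutive ones are nested. The function $\Psi_{M_0}$ takes a nonzero value, because $\ell_{P_j}$ meets $U_j$ at inner parameters. On the other hand $\Psi_{M_q}=0$. By Lemma 7.2(2), some $M_i$ has a copy of $d$.

Let $n(d)$ be the first such index. It does not depend on $\ell$. The same reasoning gives
$$\Psi_{M_i}\text{ is a nonzero constant for all }i<n(d).\tag{5}$$

Now let $b\in\alpha_0$ and $M=M_{n(b)}$. A region of $P_0$ around $b$ has a chart map to $M$. Choose $p\in I^-(b)$ in this region. A small flat region around $p$ has a chart map to $M$, and its inclusion in $\mathbb M$ is a chart map too.

By (4) we have $c_1\in I^+(p)$. Hence there is $d\in\alpha_1\cap I^+(p)$. Take the line $\ell$ with $\ell(0)=d$ and $\ell(s_0)=p$. Here $s_0<0$, so $s_0$ is inner. For this $d$ and $\ell$,
$$\Psi_M(s_0)=\Psi_{\mathbb M}(s_0)=0.$$
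By (5), $n(b)\ge n(d)$. By Lemma 7.2(3), $M$ has no copy of $d$. Therefore $n(d)<n(b)$.

By symmetry, for every $j$ and every $b\in\alpha_j$ there is $d\in\alpha_{j+1}$ with $n(d)<n(b)$. This gives an infinite strictly decreasing sequence of natural numbers, which is impossible. ∎

### 7.3 The theory

Let $\mathfrak B\in\mathrm{Alg}_{\mathcal Q}(\mathcal A)$ and $\mathfrak F\in\mathrm{Alg}_{\mathcal P_{\mathbf D}}(\mathcal A)$ be the free objects on the constant family $X_c=k$. By Corollary 5.4, $\mathfrak B$ is represented by a theory on $\mathbf C$ satisfying the homotopy time-slice axiom.

Suppose it could be strictified, so that $\mathfrak B\simeq\pi^*\mathfrak A$ for some $\mathfrak A$. By freeness, this equivalence factors as
$$\mathfrak B\to\pi^*\mathfrak F\to\pi^*\mathfrak A.$$
By Lemmas 5.1 and 5.2, $\mathfrak F(\mathbb M)$ has homology only in degree $0$. The same then holds for its retract $\mathfrak B(\mathbb M)\simeq\Omega_K$, where $K$ is the poset $K_{\mathbb M}$ of $\mathcal Q$.

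Choose an inclusion-minimal subset $\Delta\subset\{f_0,\dots,f_3\}$ for which the number $\nu$ of simplices of $K$ with vertex set $\Delta$ is not $1$. Such a subset exists by Proposition 7.3. Put $r=|\Delta|$, so $r\ge2$.

Consider the summand of (3) in which each vertex of $\Delta$ occurs once and no other vertex occurs. By minimality, it is the cellular chain complex of the boundary sphere $S^{r-2}$ of a permutohedron, with $\nu$ copies of the top cell attached.

- If $\nu\ge2$, it has nonzero homology in degree $r-1>0$.
- If $\nu=0$, then $r\ge3$, by Lemma 7.1 and the surjectivity of $\pi$ in arity $2$. It then has nonzero homology in degree $r-2>0$.

Either case is a contradiction. This proves Theorem B. ∎
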